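\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\RKH}{\mathsf R}
\newcommand{\Sem}{\mathsf S}
\newcommand{\wt}{\widetilde}
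\newcommand{\wh}{\widehat}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Removing jumps by a change of time]{Removing the jumps of arbitrary collections of semimartingales by a change of time, and applications to Mathematical Finance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every separable filtration is shown to be immersed in a time change of a filtration whose local martingales are all integrals against a Brownian motion. The time change is uniformly close to the identity. The dimension of the Brownian motion is the rank of the original continuous martingales, or one if there are none. Semimartingales lift to continuous local martingales in a way that respects linear combinations, stochastic integration and the positivity of supermartingales. This yields a fundamental theorem of asset pricing for arbitrarily many assets with jumps: a market is viable if and only if it is a solvency-preserving time change of an It\^o market with a market price of risk. Every supermartingale deflator is a time-changed local martingale deflator, and the equivalent separating measures are exactly the restrictions of equivalent local martingale measures of such continuous markets. A single continuous market carries the optional decompositions and hedging values of the original one.
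\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

For continuous prices, arbitrage theory does not depend on the number of assets. Kardaras \cite{Kar19} showed that an arbitrary collection $P \equiv (P_i;\, i \in I)$ of continuous semimartingales is a viable market exactly when it has a local martingale deflator. This happens exactly when the drift $A$ of $P$ lies in a space $\RKH(C)$, built from the covariations $C$ in the manner of a reproducing kernel Hilbert space. The same space parametrises all hedging strategies.

With jumps, the first of these equivalences persists for finitely many assets \cite{TS14}, but fails for infinitely many \cite[Section 6]{CKT16}. Only supermartingale deflators survive, and they give inequalities where one wants a pricing equation. For this reason \cite{Kar19} is confined to continuous paths, and does not expect its fundamental theorem to have an analogue with jumps.

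A small example shows both the difficulty and a way around it. At time $1$ a state $i \in \bN$ is revealed, with probability $p_i > 0$. Asset $i$ pays one unit in state $i$ and nothing otherwise, and before time $1$ it costs $p_i/2$. A portfolio of finitely many assets cannot borrow cash without risking bankruptcy. Hence the process that drops from $1$ to $1/2$ at time $1$ is a supermartingale deflator, and the market is viable. A local martingale deflator would have to equal $1/2$ at time $1$ and have mean one, so none exists.

Now stop the calendar just before time $1$, and run a Brownian motion $\beta$ from $1$ until it hits $0$. Meanwhile, let asset $i$ cost $p_i/(1+\beta)$. Then reveal the state gradually, with prices equal to conditional probabilities, and restart the calendar. The new market is continuous, it bankrupts no portfolio that was solvent before, and $(1+\beta)/2$ is a local martingale deflator for it. The missing martingale was hidden inside the jump. We prove that this is what happens in every viable market.

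Viewing a discontinuous price as a continuous one read on a random clock is an old idea \cite{Cla73, AG00}. Its usual justification is Monroe's theorem \cite{Mon72, Mon78}, that every real semimartingale is a time-changed Brownian motion. Gushchin and Urusov \cite{GU16} showed that nonnegative supermartingales are time-changed geometric Brownian motions, and Heath \cite{Hea77} interpolated discrete-time martingales by continuous ones. These results, the closest to ours that we know, concern a single process. Moreover, Monroe's theorem is blind to arbitrage, since it applies to the price $P(t) = t$. For a market one needs a single clock for all assets and all information, and an interpolation that keeps every solvent portfolio solvent.

\subsection*{Contribution}

Let $\cF(\cdot)$ be a separable filtration, and let $r \in \{0, 1, \ldots, \infty\}$ be the largest rank of the local covariation matrices of its continuous martingales. Set $d = \max\{r, 1\}$. Thus $d = 1$ for discrete-time and pure-jump models, however rich their jumps. The probabilistic part of the paper has two components.

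\begin{enumerate}
\item Theorem \ref{thm:dilation} constructs a filtration $\cG(\cdot)$ with the predictable representation property for a $d$-dimensional Brownian motion $W$, and a time change $\tau$ with $t \leq \tau(t) \leq t + \eps$, such that $\cF(\cdot)$ is immersed in $\cG(\tau(\cdot))$. Fewer than $r$ Brownian motions never suffice.
\item Theorem \ref{thm:lift} constructs a linear map $X \mapsto \wt X$, from special semimartingales whose drifts are dominated by a given clock to continuous local martingales, with $\wt X \circ \tau = X$. It commutes with stochastic integration and keeps nonnegative supermartingales nonnegative. A form of Monroe's theorem for countably many semimartingales follows.
\end{enumerate}

As in Monroe's work, we interpolate on a grid and pass to a weak limit. The interpolation moves along straight lines, in the manner of Walsh's Brownian motion \cite{Wal78, BPY89}, and this feature survives in the limit inside the jumps of $\tau$. That is why jumps require no additional factors. A weak limit may contain extraneous noise, which we remove by passing to an extreme point and applying the theorem of Jacod and Yor \cite{JY77}.

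\subsection*{Applications to Mathematical Finance}

Let $P$ be an arbitrary collection of semimartingales, each locally bounded from below. A \emph{continuous refinement} of $P$ is a continuous market $\wh P$ with $\wh P \circ \tau = P$, in which every solvent strategy for $P$ remains solvent. Our main result, the \emph{fundamental} Theorem \ref{thm:ftap}, states that
\[
P \text{ is viable} \quad \Longleftrightarrow \quad \text{some continuous refinement satisfies } \wh A \in \RKH(\wh C).
\]
The refinement can always be taken of the classical form
\[
\ud \wh P_i = \inner{\sigma_i}{\lambda \, \ud s + \ud W}, \quad i \in I,
\]
with $d$ factors and a market price of risk $\lambda$. Any prescribed supermartingale deflator of $P$ can be obtained as $\cE(-\lambda \bullet W) \circ \tau$.

It follows that the separating measures of \cite{CKT16} are the restrictions of local martingale measures of refinements (Corollary \ref{cor:separating}), and that every supermartingale deflator comes from a complete market (Corollary \ref{cor:completion}). Theorem \ref{thm:hedging} gives one refinement in which the integrands of \cite{Kar19} provide the \emph{optional decompositions} and the \emph{hedges} of the original market. Bond markets are discussed in \S\ref{subsec:bonds}.

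Unlike \cite{Kar19}, we assume that the probability space is separable. This holds for every model on a Polish path space and puts no restriction on $I$. It cannot be dropped; see Remark \ref{rem:sharp}.

\subsection*{Notation}

The filtered probability space $(\Omega, \cF(\cdot), \bP)$ satisfies the usual conditions, and $\cF(0)$ is trivial. \emph{Separability} means that $\cF \equiv \bigvee_t \cF(t)$ is generated, up to null sets, by a random variable $U$ with values in $[0,1]$. We fix $U$ throughout. If a random element of a Polish space is defined elsewhere together with a copy of $U$, we realise it on an extension of $\Omega$ by drawing it from its conditional law given $U$. The symbols $\bP$ and $\bE$ are kept on extensions.

Semimartingales are c\`adl\`ag, with $X(0-) = X(0)$. Predictable integrands vanish at time zero by convention. We write $\theta \bullet X$ for the stochastic integral, summed over components in the vector case, $[X]$ for $[X,X]$, and $\cE$ for the stochastic exponential.

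The \textbf{rank} of $\cF(\cdot)$ is the smallest $r \in \{0,1,\ldots,\infty\}$ with the following property: for all continuous local martingales $L_1, \ldots, L_m$, with $Q = \sum_j [L_j]$, the matrix $(\ud [L_j, L_k]/\ud Q)$ has rank at most $r$, $(\bP \otimes \ud Q)$-a.e. We always set $d = \max\{r,1\}$. When $d = \infty$, a $d$-dimensional Brownian motion is a sequence of independent ones, and its integrands take values in $\ell^2$.

\section{Dilations of a Filtration}

\subsection{Definition and first properties}

\begin{definition} \label{def:dilation}
A \textbf{dilation} of $\cF(\cdot)$ consists of a filtration $\cG(\cdot)$ on an extension of $\Omega$, satisfying the usual conditions, and a continuous nondecreasing $\cG$-adapted process $a$ with $a(0) = 0$ and $a(\infty) = \infty$, such that $\tau(t) := \inf\{s \mid a(s) > t\}$ satisfies
\begin{equation} \label{eq:dilation}
\bE[\xi \mid \cG(\tau(t))] = \bE[\xi \mid \cF(t)], \qquad \xi \in L^1(\cF), \ t \geq 0.
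\end{equation}
It has \textbf{delay} at most $\eps$ if $t \leq \tau(t) \leq t + \eps$ for all $t$. It is an \textbf{It\^o dilation with $m$ factors} if $\cG(0)$ is trivial, $\cG(\infty)$ is separable, and there is an $m$-dimensional $\cG$-Brownian motion $W$ such that every $\cG$-local martingale is a constant plus an integral against $W$.
\end{definition}

One should think of $a(s)$ as the calendar date at time $s$. Condition \eqref{eq:dilation} says that $\cG(\tau(t))$ contains $\cF(t)$ and gives no further information about $\cF$. The calendar stands still on the \textbf{gaps} $(\tau(t-), \tau(t))$, where $\tau(0-) = 0$.

We have $a(\tau(t)) = t$, and $a(s) > t$ if and only if $s > \tau(t)$. So $\theta = h 1_{(u,\infty)}$, with $h$ measurable for $\cF(u)$, gives $\theta \circ a = h 1_{(\tau(u), \infty)}$. It follows that $\theta \circ a$ is $\cG$-predictable whenever $\theta$ is $\cF$-predictable. In particular, $\tau(T)$ is a $\cG$-stopping time for every $\cF$-stopping time $T$, and $\theta \circ a$ is locally bounded if $\theta$ is.

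For a uniformly integrable $\cF$-martingale $L$, let $\wt L$ be the $\cG$-martingale closed by $L(\infty)$. Then
\begin{equation} \label{eq:lift_mart}
\wt L \circ \tau = L, \qquad \wt L(s) = \bE[L(a(s)) \mid \cG(s)].
\end{equation}
The first identity is \eqref{eq:dilation}. The second follows by optional sampling at the stopping time $\tau(a(s)) = \inf\{v \geq s \mid a(v) > a(s)\}$.

If $L$ is continuous, it is predictable, so $\wt L = L \circ a$. Applying this also to $LL' - [L,L']$, we obtain, for continuous $L^2$-bounded martingales $L$ and $L'$,
\begin{equation} \label{eq:lift_cont}
\wt L = L \circ a, \qquad [\wt L, \wt{L'}] = [L, L'] \circ a.
\end{equation}

The next identity is a form of the balayage formula of Az\'ema and Yor \cite{AY78}.

\begin{lemma} \label{lem:balayage}
Let $Z$ be a $\cG$-semimartingale such that $X = Z \circ \tau$ is an $\cF$-semimartingale, and let $\theta$ be locally bounded and $\cF$-predictable. For every finite $\cG$-stopping time $S$,
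\[
\big((\theta \circ a) \bullet Z\big)(S) = (\theta \bullet X)(a(S)) + \theta(a(S)) \big(Z(S) - X(a(S))\big).
\]
In particular, $((\theta \circ a) \bullet Z) \circ \tau = \theta \bullet X$.
\end{lemma}

\begin{proof}
For $\theta = h 1_{(u,\infty)}$ with $h$ bounded, both sides equal $h (Z(S) - X(u)) 1_{\{a(S) > u\}}$. Both sides are linear in $\theta$, and converge in probability under bounded pointwise convergence of $\theta$. Apply the monotone class theorem, and localise.
\end{proof}

\subsection{Existence of It\^o dilations}

The following theorem is the core of the paper. The local martingale $B$ in its statement will later absorb drifts.

\begin{theorem}[Dilation theorem] \label{thm:dilation}
Let $\eps > 0$, and let $O$ be a bounded, nondecreasing, c\`adl\`ag, $\cF$-adapted process with $O(0) = 0$. There exists an It\^o dilation with $d$ factors and delay at most $\eps$, carrying a local martingale $B$ such that
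\begin{equation} \label{eq:B}
B(0) = 0, \qquad B \circ \tau = -O, \qquad B \geq - O \circ a.
\end{equation}
No It\^o dilation has fewer than $r$ factors.
\end{theorem}

\begin{proof}
The last claim follows from \eqref{eq:lift_cont}. For the construction, assume by scaling that $O \leq 1$, and define $V = (V_k;\, k \geq 0)$ by
\begin{equation} \label{eq:V}
V_0 = -O, \qquad V_k(t) = \bE[U^k \mid \cF(t)], \quad k \geq 1.
\end{equation}
Polynomials in $U$ are dense in $L^2(\cF)$.

\step{1} \emph{Interpolation along lines.} Fix $n \in \bN$, and let $t_m = m 2^{-n}$. Given $\cF(t_{m-1})$, the increment $\Delta_m = (V_k(t_m) - V_k(t_{m-1});\, k \geq 1)$ has a centred conditional law $\mu_m$ on $[-1,1]^{\bN}$.

For each $m \geq 1$, adjoin a reflecting Brownian motion $R_m$ started at $0$ and stopped at $1$, a Brownian motion $\beta_m$ started at $1$ and stopped at $0$, and a sequence of uniform random variables. All of these are independent of one another and of $\cF$. Let $\cH_m$ be generated by $\cF(t_m)$ and the adjoined objects of index at most $m$.

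Use the uniform variables of index $m$ to draw samples from $\mu_m$. Attach these as labels to the completed excursions of $R_m$ from zero, in order of decreasing length. Attach the true increment $\Delta_m$ to the last excursion, which reaches $1$ and never ends. Given $\cH_{m-1}$ and $R_m$, all the labels are independent with law $\mu_m$.

Let $\Theta_m(v)$ be the label of the excursion in progress at time $v$, and zero if $R_m(v) = 0$. Let $\cK_m(v)$ be generated by $\cH_{m-1}$ and the path of $(R_m, \Theta_m)$ on $[0,v]$. Labels of later excursions are centred, so for $v < v'$,
\[
\bE[R_m(v') \Theta_m(v') \mid \cK_m(v), R_m] = \Theta_m(v) R_m(v') 1_{\{R_m > 0 \text{ on } [v,v']\}}.
\]
The conditional law of $\Theta_m$ on $[0,v]$ depends on $R_m$ only through its path on $[0,v]$. Hence $R_m$ is Markov in $\cK_m(\cdot)$. Since $R_m$ absorbed at zero is a martingale, the right side has conditional expectation $\Theta_m(v) R_m(v)$ given $\cK_m(v)$. Thus each coordinate of $R_m \Theta_m$ is a bounded continuous martingale, and $R_m \Theta_m$ runs from $0$ to $\Delta_m$.

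Identify each half of $[t_{m-1}, t_m]$ with $[0,\infty]$ by an increasing homeomorphism. Define $Z^n = (Z^n_k;\, k \geq 0)$ there as follows.
\begin{itemize}
\item On the first half, $Z^n_0 = V_0(t_{m-1})$, and $Z^n_k = V_k(t_{m-1}) + R_m \Theta_{m,k}$ for $k \geq 1$.
\item On the second half, $Z^n_0 = V_0(t_m) + (V_0(t_{m-1}) - V_0(t_m)) \beta_m$, and $Z^n_k = V_k(t_m)$ for $k \geq 1$.
\end{itemize}
Use the filtration $\cK_m(\cdot)$ on the first half. At the midpoint add $\cF(t_m)$ and the uniform variables of index $m$, and on the second half observe $\beta_m$. In this filtration, and in its usual augmentation, every $Z^n_k$ is a continuous local martingale. We have $0 \leq Z^n_k \leq 1$ for $k \geq 1$, and
\begin{equation} \label{eq:grid}
Z^n(t_m) = V(t_m), \qquad Z^n_0 \geq V_0(t_m) \ \text{ on } [0, t_m].
\end{equation}

The path $Z^n$ passes from one line to another only at zeros of some $R_m$, at midpoints and at grid points. At such times, each coordinate $Z^n_j$ equals the value of $V_j$ at an adjacent grid point. Therefore:
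\begin{itemize}
\item[(L$_n$)] If on $[u,u']$ some coordinate $Z^n_j$ avoids all the values $V_j(t_m)$ with $u - 2^{-n} \leq t_m \leq u' + 2^{-n}$, then $Z^n$ stays on one line during $[u,u']$.
\end{itemize}

\step{2} \emph{Passage to the limit.} Set
\[
Q^n(t) = t + \sum_{k \geq 0} 2^{-k} [Z^n_k](t).
\]
For $k \geq 1$, the mean of $[Z^n_k](\infty)$ is at most $1$. Since $Z^n_0 \geq -1$, the Dambis--Dubins--Schwarz theorem bounds $[Z^n_0](\infty)$ by the time that a Brownian motion takes to reach $-2$. Hence $Q^n$ is continuous, and $(Q^n(t);\, n \in \bN)$ is tight for each $t$.

The inverse $a^n$ of $Q^n$ is $1$-Lipschitz, and $Z^n_k \circ a^n$ is a martingale with $2^k$-Lipschitz quadratic variation. Consequently the laws of
\[
\big( U, \ V, \ a^n, \ Z^n \circ a^n, \ (Q^n(q);\, q \text{ dyadic}) \big)
\]
are tight. Here we use the product topology, with Skorokhod's $J_1$ topology for each $V_k$ and locally uniform convergence for the continuous paths. By Skorokhod's representation, copies of these elements converge almost surely along a subsequence. Call the limit $(U, V, a, Z, \rho)$; the pair $(U,V)$ has its original law. We shall use the following property of $J_1$ convergence: if $x^n \to x$ and $u_n \to t$, then every limit point of $x^n(u_n)$ is $x(t-)$ or $x(t)$.

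For dyadic $q$, \eqref{eq:grid} gives
\[
a(\rho(q)) = q, \qquad Z_k(\rho(q)) \in \{V_k(q-), V_k(q)\}, \qquad Z_0 \geq V_0(q) \ \text{ on } [0, \rho(q)].
\]
In particular, $a(\infty) = \infty$. Define $\tau$ as in Definition \ref{def:dilation}. For $q > t$ we have $\tau(t) \leq \rho(q) \leq \tau(q)$, so $\rho(q) \to \tau(t)$ as $q$ decreases strictly to $t$. By right-continuity of $V$,
\begin{equation} \label{eq:limit}
Z \circ \tau = V, \qquad Z_0 \geq V_0 \circ a.
\end{equation}
The limit also has the following property, almost surely:
\begin{itemize}
\item[(L)] If $a \equiv t$ on a compact interval, and on this interval some coordinate $Z_j$ avoids $V_j(t-)$ and $V_j(t)$, then $Z$ stays on one line there.
\end{itemize}
Indeed, for large $n$ the hypothesis of (L$_n$) holds on the image of the interval under $a^n$. Collinearity amounts to the vanishing of all $2 \times 2$ determinants of increments, so it passes to the limit.

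Realise $(a,Z)$ on an extension of $\Omega$, and let $\cG(\cdot)$ be the usual augmentation of its filtration. The Lipschitz bounds give uniform moment bounds of all orders. Hence each $Z_k$ is a $\cG$-martingale and $Z_k(s)^2 - 2^k s$ is a supermartingale, so $[Z_k]$ is $2^k$-Lipschitz. For $k \geq 1$ the martingale $Z_k$ is bounded, and \eqref{eq:limit} gives
\begin{equation} \label{eq:terminal}
Z_k(\infty) = U^k.
\end{equation}
By optional sampling, $\bE[U^k \mid \cG(\tau(t))] = Z_k(\tau(t)) = V_k(t)$. Thus \eqref{eq:dilation} holds for polynomials in $U$, and so in general. We have obtained a dilation. By Doob's inequality, $\wt L$ is continuous for every $L^2$-bounded $\cF$-martingale $L$.

\step{3} \emph{The matrix $c = (\ud [Z_j, Z_k]/\ud s;\, j,k \geq 0)$ has rank at most $d$ almost everywhere.} Let $\Gamma$ be the union of the gaps.

We first work on $\Gamma$. By the occupation density formula, almost surely $\ud [Z_j]$ charges no level set of $Z_j$. There are countably many gaps. So, for almost every $s \in \Gamma$ with $c_{jj}(s) > 0$, the value $Z_j(s)$ differs from $V_j(a(s)-)$ and $V_j(a(s))$. By (L), $Z$ stays on a line near $s$. The covariations are almost sure limits of sums of products of increments over dyadic partitions, because the Lipschitz bounds make the mean square errors summable. Hence $c$ has rank at most one almost everywhere on $\Gamma$.

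We next work off $\Gamma$.\footnote{For a related computation of the quadratic variation of a time-changed continuous semimartingale, see \cite[Appendix A]{Lev26}.} Let $L$ be an $L^2$-bounded $\cF$-martingale of finite variation. The process $s \mapsto L(a(s)-)$ is $\cG$-adapted and of finite variation; let $G$ be its right-continuous version. For all but countably many $s \notin \Gamma$, we have $\tau(a(s)-) = s$, and so $\wt L(s) = L(a(s)-) = G(s)$. The occupation density formula for the semimartingale $\wt L - G$ shows that $\ud [\wt L]$ does not charge its zero set. Thus $\ud [\wt L]$ is carried by $\Gamma$.

The same argument applies to the pair $(V_0, Z_0)$. The conclusion extends to purely discontinuous $L^2$-bounded martingales $L$, since these are $L^2$-limits of martingales of finite variation. Let $V_k^c$ be the continuous martingale part of $V_k$. By \eqref{eq:lift_cont} and the Kunita--Watanabe inequality,
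\[
\ud [Z_j, Z_k] = \ud \big([V_j^c, V_k^c] \circ a\big) \quad \text{off } \Gamma.
\]
So $c$ has rank at most $r$ almost everywhere off $\Gamma$, which proves the claim.

\step{4} \emph{A Brownian motion that drives $Z$.} This is Doob's classical construction. Enlarge $\cG(\cdot)$ by an independent sequence of Brownian motions $W'_m$. Suppose that independent Brownian motions $W_1, \ldots, W_{m-1}$ have been defined. Subtract from $Z_k$ its Kunita--Watanabe projection on them, and call the remainder $Z'_k$. Let $\gamma_k$ be a predictable version of $\ud [Z'_k]/\ud s$. Put $\ud W_m = \gamma_k^{-1/2} \ud Z'_k$ where $k$ is the first index with $\gamma_k > 0$, and $\ud W_m = \ud W'_m$ where there is no such index. By L\'evy's theorem, $W_1, \ldots, W_m$ are independent Brownian motions.

Wherever the covariation matrix of the remainders is nonzero, this operation annihilates its first nonzero row and lowers its rank by one. By Step 3, every $Z_k - Z_k(0)$ is therefore an integral against the first $d$ of these Brownian motions, which we call $W$. Equivalently,
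\begin{equation} \label{eq:parseval}
[Z_k] = \int_0^\cdot \sum_{m=1}^d \Big( \frac{\ud [Z_k, W_m]}{\ud s} \Big)^2 \ud s, \qquad k \geq 0.
\end{equation}

\step{5} \emph{Removal of extraneous noise.} Consider the canonical space of continuous paths $(a,Z,W)$. Let $\cM$ be the set of laws under which:
\begin{itemize}
\item $(a,Z,W)(0) = (0, V(0), 0)$;
\item $a$ is nondecreasing and $1$-Lipschitz, and $0 \leq Z_k \leq 1$ for $k \geq 1$;
\item all $Z_k$ and $W_m$ are local martingales in the canonical filtration, $[Z_k]$ is $2^k$-Lipschitz, and $[W_l, W_m](s) = \delta_{lm} s$.
\end{itemize}
This set is convex, and it is weakly compact by the moment bounds of Step 2.

Write $V = \mathbf v(U)$ with $\mathbf v$ Borel. Let $\Sigma$ be the set of paths for which $a(\infty) = \infty$, the limit $U := Z_1(\infty)$ exists, and \eqref{eq:limit}, \eqref{eq:terminal} and \eqref{eq:parseval} hold with $V := \mathbf v(U)$. Covariations are computed here pathwise along dyadic partitions, which is valid under every law in $\cM$. Then $\Sigma$ is Borel. The law obtained in Step 4 belongs to $\cM$ and gives $\Sigma$ probability one. By Choquet's theorem, it is a mixture of extreme points of $\cM$. Hence some extreme point $\bP^*$ has $\bP^*[\Sigma] = 1$.

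Apart from the local martingale property, the conditions defining $\cM$ are inherited by absolutely continuous laws. So $\bP^*$ is extreme among all laws under which the $Z_k$ and $W_m$ are local martingales. The Jacod--Yor theorem (\cite{JY77}; \cite[Theorem 11.2]{Jac79}) states that, for such a law, the augmented filtration is trivial at time zero, and the stable subspace generated by these local martingales contains every $\mathcal H^1$ martingale null at zero. By \eqref{eq:parseval}, $W$ alone generates this subspace.

Under $\bP^*$, the $k$-th moment of $U$ is $Z_k(0) = V_k(0)$, so $U$ has its original law. We may therefore realise $\bP^*$ on an extension of $\Omega$. As at the end of Step 2, \eqref{eq:limit} and \eqref{eq:terminal} imply \eqref{eq:dilation}. This gives an It\^o dilation with $d$ factors, in which $B = Z_0$ satisfies \eqref{eq:B}.

\step{6} \emph{The delay.} Let $\Lambda(s) = a(s) + \eps(1 - e^{a(s) - s})$. This adapted process is Lipschitz, tends to infinity, and has derivative $\Lambda'(s) \geq \min\{1, \eps e^{-s}\}$. Time-change $\cG(\cdot)$, $a$, $B$ and $\sqrt{\Lambda'} \bullet W$ by $\Lambda^{-1}$. The last process becomes a Brownian motion with the representation property, and \eqref{eq:dilation} and \eqref{eq:B} are unaffected. The new time change is $\Lambda(\tau(t))$, which lies in $[t, t+\eps]$.
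\end{proof}

\begin{remark}
In general, $\cG(\cdot)$ cannot be the filtration generated by $W$. Suppose that $\cF(\cdot)$ carries a nonzero bounded continuous planar martingale that starts at the origin and lives on three equally spaced rays, as a stopped Walsh Brownian motion does. By \eqref{eq:lift_cont}, so does every dilation. No filtration generated by Brownian motion carries such a martingale \cite{Tsi97, BEKSY98}.
\end{remark}

\section{Continuous Lifts of Semimartingales}

\subsection{The lift}

Let $O$ be as in Theorem \ref{thm:dilation}, and also predictable. Denote by $\Sem_O$ the vector space of semimartingales
\[
X = X(0) + L - \delta \bullet O,
\]
where $L$ is a local martingale null at zero, and $\delta$ is predictable with $|\delta| \bullet O$ finite.

\begin{theorem} \label{thm:lift}
In the dilation of Theorem \ref{thm:dilation}, the map $L \mapsto \wt L$ extends from uniformly integrable martingales to a linear map from $\Sem_O$ to continuous $\cG$-local martingales. For $X \in \Sem_O$:
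\begin{enumerate}
\item $\wt X \circ \tau = X$, and $\wt X$ is constant on $[0, \tau(0)]$;
\item $\wt{\theta \bullet X} = (\theta \circ a) \bullet \wt X$ for locally bounded $\cF$-predictable $\theta$;
\item $\wt X \geq 0$ if $X$ is a nonnegative supermartingale.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with local martingales. If $L$ is uniformly integrable, the lift of $L$ stopped at $T$ is $\wt L$ stopped at $\tau(T)$, since both are closed by $L(T)$. So the lift extends to local martingales by localisation, and (1) follows from \eqref{eq:lift_mart}.

For (2), localise so that $\theta$ is bounded and $L \in \mathcal H^1$. By Lemma \ref{lem:balayage}, the values of $(\theta \circ a) \bullet \wt L$ at finite stopping times form a uniformly integrable family, and its value at $\tau(t)$ is $(\theta \bullet L)(t)$. It is thus the martingale closed by $(\theta \bullet L)(\infty)$, as required.

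We next lift $-D$, where $D = \delta \bullet O$, to $(\delta \circ a) \bullet B$. For bounded $\delta$ and a finite stopping time $S$, Lemma \ref{lem:balayage} gives
\begin{equation} \label{eq:drift}
\big((\delta \circ a) \bullet B\big)(S) = - D(a(S)) + \delta(a(S)) \big( B(S) + O(a(S)) \big).
\end{equation}
The last factor is nonnegative by \eqref{eq:B}.

Now let $\delta \geq 0$ be such that $D$ is finite. Being predictable and c\`adl\`ag, $D$ is locally bounded. If $D(T) \leq b$ for a constant $b$, then \eqref{eq:drift} shows that the continuous local martingales $((\delta \wedge m) \circ a) \bullet B$ stay above $-b$ on $[0, \tau(T)]$. Their quadratic variations at $\tau(T)$ are then bounded in probability, uniformly in $m$. By monotone convergence, $\delta \circ a$ is $B$-integrable, and \eqref{eq:drift} extends to $\delta$. Signed $\delta$ are treated by taking positive and negative parts.

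If $D = 0$, then $(|\delta| \circ a) \bullet B$ is a nonnegative local martingale null at zero, so it vanishes. Hence
\[
\wt X := X(0) + \wt L + (\delta \circ a) \bullet B
\]
is well defined and linear in $X$. For the drift term, (1) follows from \eqref{eq:drift}, and (2) from associativity of stochastic integration.

For (3), we can take $\delta \geq 0$, and by (2) we can stop so that $L$ is uniformly integrable. Since $D$ is predictable, $D(a(s))$ is $\cG(s)$-measurable. Then \eqref{eq:drift} and \eqref{eq:lift_mart} give
\[
\wt X(s) \geq X(0) + \wt L(s) - D(a(s)) = \bE[X(a(s)) \mid \cG(s)] \geq 0. \qedhere
\]
\end{proof}

\subsection{Monroe's theorem for countable collections}

\begin{corollary} \label{cor:monroe}
For any semimartingales $(X_i;\, i \in \bN)$ and $\eps > 0$, there is an It\^o dilation with $d$ factors and delay at most $\eps$ in which
\[
X_i = X_i(0) + (\sigma_i \bullet W) \circ \tau, \quad i \in \bN,
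\]
for suitable $W$-integrable processes $\sigma_i$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:dilation} with $O = 0$ and delay $\eps/2$. Write $X_i = X_i(0) + L_i + G_i$, with $L_i$ a local martingale and $G_i$ of finite variation, both null at zero. Let $G'_i$ be the right-continuous version of $s \mapsto G_i(a(s)-)$. Then $X'_i = X_i(0) + \wt L_i + G'_i$ satisfies $X'_i \circ \tau = X_i$.

All $\cG$-martingales are continuous, so the adapted c\`adl\`ag process $G'_i$ is predictable. Thus every $X'_i$ lies in $\Sem_{O'}$, where
\[
O' = \sum_{i \in \bN} 2^{-i} \Big(1 - \exp\Big(-\int_0^\cdot |\ud G'_i|\Big)\Big).
\]
The filtration $\cG(\cdot)$ is separable and has rank $d$. Apply Theorem \ref{thm:lift} to it, with $O'$ and delay $\eps/2$, and compose the two time changes. The result is a dilation of $\cF(\cdot)$, by \eqref{eq:lift_mart} and optional sampling.
\end{proof}

\section{Applications to Mathematical Finance}

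\subsection{Viability and continuous refinements}

Let $P \equiv (P_i;\, i \in I)$ be an arbitrary collection of semimartingales, each locally bounded from below, which model discounted prices.\footnote{The lower bound holds for stocks, bonds and all continuous prices. Since $I$ is arbitrary, a market without it can be replaced by the collection of its nonnegative wealth processes.} Let $\cX$ be the class of nonnegative processes $x + \theta \bullet P$, where $x \geq 0$, and $\theta$ is predictable, locally bounded, and zero outside a finite subset of $I$.

The market is \textbf{viable} if $\{X(T) \mid X \in \cX,\ X(0) = 1\}$ is bounded in probability for every $T$. This is the condition of no unbounded profit with bounded risk, and for continuous $P$ it agrees with the notion in \cite{Kar19}.

A \textbf{supermartingale deflator} is a strictly positive c\`adl\`ag process $Y$, with $Y(0) = 1$, such that $YX$ is a supermartingale for all $X \in \cX$. These form a class $\cY$, which is nonempty exactly when the market is viable; see Appendix \ref{app}. A \textbf{local martingale deflator} is a strictly positive local martingale $Y$, with $Y(0) = 1$, such that every $YP_i$ is a local martingale.

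\begin{definition} \label{def:refinement}
A \textbf{continuous refinement} of $P$ is a dilation, together with continuous $\cG$-semimartingales $\wh P \equiv (\wh P_i;\, i \in I)$, such that:
\begin{itemize}
\item[(R1)] $\wh P_i \circ \tau = P_i$, and $\wh P_i$ is constant on $[0, \tau(0)]$, for all $i \in I$;
\item[(R2)] if $X = x + \theta \bullet P \in \cX$, then $\wh X := x + (\theta \circ a) \bullet \wh P \geq 0$.
\end{itemize}
\end{definition}

By Lemma \ref{lem:balayage}, $\wh X \circ \tau = X$ in (R2). An investor who does not trade during the gaps thus has the same wealth as before on every calendar date, and stays solvent in between. Without (R2) the notion would say nothing about arbitrage, in view of Corollary \ref{cor:monroe}.

If $P_i$ is continuous, then (R2) forces $\wh P_i = P_i \circ a$. To see this, start with capital $\eta$ and hold $\pm 1$ unit of asset $i$ between two successive times at which it has moved by $\eta$. This gives $|\wh P_i - P_i \circ a| \leq 2\eta$.

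We recall what is needed from \cite{Kar19}. Let $\wh A$ be the drift of $\wh P$, and let $\wh C_{ij} = [\wh P_i, \wh P_j]$. The space $\RKH(\wh C)$ consists of the collections $F = (F_i;\, i \in I)$ whose restriction to each finite $J \subseteq I$ has the form $\int_0^\cdot (\ud \wh C_{JJ}) \theta^J$, with $\theta^J$ predictable and
\[
\esssup_J \int_0^T \inner{\theta^J}{(\ud \wh C_{JJ}) \theta^J} < \infty, \quad T \geq 0.
\]
\begin{itemize}
\item[(K1)] $\wh P$ has a local martingale deflator if and only if $\wh A \in \RKH(\wh C)$ \cite[Theorem 3.3]{Kar19}.
\end{itemize}
In that case, each $F \in \RKH(\wh C)$ is the collection of covariations with $\wh P$ of a unique element $\int_0^\cdot \inner{\ud F}{\ud \wh P}_{\ud \wh C}$ of the closure, in the semimartingale topology, of the finite-asset integrals. For nondecreasing, adapted, c\`adl\`ag $K$ null at zero, set
\[
\wh X^{x,F,K} = x + \int_0^\cdot \inner{\ud F}{\ud \wh P}_{\ud \wh C} - K, \qquad \wh X^{x,F} = \wh X^{x,F,0}.
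\]
If also $\cG(0)$ is trivial, then the following hold, with $\wh Y$ ranging over the local martingale deflators of $\wh P$.
\begin{itemize}
\item[(K2)] A nonnegative c\`adl\`ag process $\wh X$ has the form $\wh X^{x,F,K}$ if and only if every $\wh Y \wh X$ is a supermartingale \cite[Theorem 3.6]{Kar19}.
\item[(K3)] Let $S > 0$ be a finite stopping time, and let $g \geq 0$ be $\cG(S)$-measurable. There exists $F$ with $\wh X^{x,F} \geq 0$ and $\wh X^{x,F}(S) \geq g$ if and only if $x \geq \sup_{\wh Y} \bE[\wh Y(S) g]$ \cite[Theorem 3.9]{Kar19}.
\item[(K4)] The market is complete if and only if $\wh Y$ is unique \cite[Theorem 3.11]{Kar19}.
\end{itemize}

\begin{theorem}[Fundamental theorem] \label{thm:ftap}
The following statements are equivalent:
\begin{enumerate}
\item $P$ is viable.
\item Some continuous refinement of $P$ has a local martingale deflator.
\item Some continuous refinement of $P$ satisfies the structural condition $\wh A \in \RKH(\wh C)$.
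\item For every $\eps > 0$, $P$ has a continuous refinement on an It\^o dilation with $d$ factors and delay at most $\eps$, of the form
\begin{equation} \label{eq:ito}
\wh P_i = P_i(0) + \int_0^\cdot \inner{\sigma_i(s)}{\lambda(s) \, \ud s + \ud W(s)}, \quad i \in I,
\end{equation}
where $\lambda$ and all $\sigma_i$ are predictable and $W$-integrable.
\end{enumerate}
Moreover, for every $Y \in \cY$, the refinement in (4) can be chosen so that
\begin{equation} \label{eq:deflator}
\cE(-\lambda \bullet W) \circ \tau = Y.
\end{equation}
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) is (K1). Under (4), $\cE(-\lambda \bullet W)$ is a local martingale deflator, so (2) holds.

Assume (2), with deflator $\wh Y$. For $X \in \cX$, the local martingale $\wh Y \wh X$ is nonnegative by (R2). Hence
\begin{equation} \label{eq:polar}
\bE[\wh Y(\tau(T)) X(T)] \leq X(0), \qquad X \in \cX, \ T \geq 0.
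\end{equation}
Since $\wh Y(\tau(T)) > 0$, this proves (1).

It remains to assume (1), fix $Y \in \cY$, and prove (4) with \eqref{eq:deflator}.

\step{1} \emph{One clock dominates all drifts.} If $P_i$ stopped at $T$ is bounded below by $-b$, then $b + P_i(\cdot \wedge T) \in \cX$. So $YP_i$ is locally a difference of supermartingales, and hence special. Write $-D$ and $-D_i$ for the predictable finite variation parts of $Y$ and $YP_i$. With $V_k$ as in \eqref{eq:V}, and $\langle V_k \rangle$ its predictable quadratic variation, set
\[
O = 1 - \exp\Big(- D - \sum_{k \geq 1} 2^{-k} \langle V_k \rangle \Big).
\]
Then $Y \in \Sem_O$. We claim that every $YP_i$ lies in $\Sem_O$, even when $I$ is uncountable.

Let $\Xi$ be a predictable set with $1_\Xi \bullet O = 0$. Then $1_\Xi \bullet V_k = 0$ for $k \geq 1$. Together with the constants, these martingales span a dense subspace of $\mathcal H^1$. Hence $1_\Xi \bullet L = 0$ for every local martingale $L$, and so $1_\Xi \bullet Y = 0$. Integration by parts now gives
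\[
(1_\Xi Y_-) \bullet P_i = 1_\Xi \bullet (Y P_i) = - 1_\Xi \bullet D_i.
\]
After multiplying the integrand by a predictable sign, we see that $\int_0^\cdot 1_\Xi |\ud D_i|$ belongs to $\cX$. Its product with $Y$ is a nonnegative supermartingale null at zero, so it vanishes. Thus $\bP \otimes |\ud D_i|$ is absolutely continuous with respect to $\bP \otimes \ud O$ on the predictable $\sigma$-algebra. Since $D_i$ and $O$ are predictable, $D_i = \delta_i \bullet O$ for a predictable $\delta_i$, as claimed.

\step{2} \emph{The continuous market.} Apply Theorem \ref{thm:lift} with this $O$, and put $\wh Y = \wt Y$. This is a nonnegative local martingale, and it is strictly positive at the times $\tau(t)$, which tend to infinity. So it never vanishes. We define
\[
\wh P_i = \wt{Y P_i} \big/ \wh Y, \quad i \in I.
\]
Theorem \ref{thm:lift}(1) gives (R1). By the representation property, $\wh Y = \cE(-\lambda \bullet W)$ for some $\lambda$, so \eqref{eq:deflator} holds. Likewise, the local martingale part of $\wh P_i$ is $\sigma_i \bullet W$ for some $\sigma_i$. Since $\wh Y \wh P_i$ is a local martingale, the drift rate of $\wh P_i$ is $\inner{\sigma_i}{\lambda}$. This is \eqref{eq:ito}.

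\step{3} \emph{Solvency.} Let $X = x + \theta \bullet P \in \cX$. The cash position $\psi = X_- - \inner{\theta}{P_-}$ is predictable and locally bounded, and $X = \psi + \inner{\theta}{P}$ on $(0,\infty)$. Integration by parts gives $YX = x + \psi \bullet Y + \theta \bullet (YP)$. So $YX \in \Sem_O$, and by Theorem \ref{thm:lift}(2),
\[
\wt{YX} = x + (\psi \circ a) \bullet \wh Y + (\theta \circ a) \bullet (\wh Y \wh P).
\]
Fix $s$, and write $t = a(s)$. On $\{t > 0\}$, we use Lemma \ref{lem:balayage} in the first and last equalities below:
\begin{align*}
\wt{YX}(s) &= (YX)(t) + \psi(t) \big(\wh Y(s) - Y(t)\big) + \inner{\theta(t)}{(\wh Y \wh P)(s) - (YP)(t)} \\
&= \wh Y(s) \big( \psi(t) + \inner{\theta(t)}{\wh P(s)} \big) \\
&= \wh Y(s) \big( X(t) + \inner{\theta(t)}{\wh P(s) - P(t)} \big) = \wh Y(s) \wh X(s).
\end{align*}
The left side is nonnegative by Theorem \ref{thm:lift}(3). On $\{t = 0\}$ we have $\wh X(s) = x$. This proves (R2).
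\end{proof}

\begin{remark} \label{rem:sharp}
Separability is needed. Take independent random signs $\xi_i$ and $P_i = 1 + \xi_i 1_{[i,\infty)}$, for $i \in [1,2]$. These are martingales, so the market is viable. If $P_i = \wh P_i \circ \tau$ with $\wh P_i$ continuous, then $\tau$ jumps almost surely at time $i$. But a c\`adl\`ag process has at most countably many fixed times of discontinuity.
\end{remark}

\subsection{Separating measures and completion}

A probability $\bQ \sim \bP$ on $\cF$ is \textbf{separating} if $\bE^{\bQ}[X(T)] \leq X(0)$ for all $X \in \cX$ and $T \geq 0$. Cuchiero, Klein and Teichmann \cite{CKT16} characterised the existence of such measures by the absence of asymptotic free lunches, and showed that they can exist when no equivalent $\sigma$-martingale measure does. After refinement this discrepancy disappears.

\begin{corollary} \label{cor:separating}
A probability $\bQ \sim \bP$ is separating if and only if it is the restriction to $\cF$ of an equivalent local martingale measure for a continuous refinement of $P$.
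\end{corollary}

\begin{proof}
Sufficiency follows from (R2) and optional sampling.

Conversely, let $\bQ$ be separating. For $X \in \cX$, a constant $b$, and $E \in \cF(u)$ with $E \subseteq \{X(u) \leq b\}$, the process $b + 1_E (X - X(\cdot \wedge u))$ lies in $\cX$. It follows that every $X \in \cX$ is a $\bQ$-supermartingale, so the density process $Y$ of $\bQ$ lies in $\cY$. In the proof of Theorem \ref{thm:ftap}, $\wh Y = \wt Y$ is then the martingale closed by $\ud \bQ / \ud \bP$. Under the measure with this density on the extension, every $\wh P_i$ is a local martingale.
\end{proof}

\begin{corollary}[Completion] \label{cor:completion}
Every $Y \in \cY$ equals $\wh Y \circ \tau$, where $\wh Y$ is the unique local martingale deflator of a complete continuous market. This market consists of a refinement of $P$ and $d$ further assets.
\end{corollary}

\begin{proof}
Take \eqref{eq:ito} with \eqref{eq:deflator}, and add the components of $W + \int_0^\cdot \lambda(s) \ud s$ as assets. Any local martingale deflator has the form $\cE(-\lambda' \bullet W)$, and the new assets force $\lambda' = \lambda$. Apply (K4).
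\end{proof}

In It\^o markets, the dual variables of utility maximisation are the state price densities of fictitious completions \cite{KLSX91}. With jumps, the dual optimiser may fail to be a local martingale, even for a single asset \cite[Section 5]{KS99}. Corollary \ref{cor:completion} restores the original interpretation for every strictly positive dual variable. In discrete-time and pure-jump models, one added asset suffices.

\subsection{Optional decomposition and hedging}

So far the refinement has depended on a deflator. We now construct one that reflects all of $\cY$.

With infinitely many assets, hedging has to allow for limits of finite portfolios \cite{DGP05}. For $T > 0$ and an $\cF(T)$-measurable claim $g \geq 0$, define the \textbf{hedging value} $x(g)$ as the infimum of those $x > 0$ for which there are $X^n \in \cX$ with $X^n(0) = x$ and $(g - X^n(T))^+ \to 0$ in probability.

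\begin{theorem}[Optional decomposition and hedging] \label{thm:hedging}
Let $P$ be viable and $\eps > 0$. There is one refinement as in Theorem \ref{thm:ftap}(4) with both of the following properties.
\begin{itemize}
\item[(a)] For a nonnegative c\`adl\`ag $\cF$-adapted process $X$, these statements are equivalent:
\begin{enumerate}
\item $YX$ is a supermartingale for every $Y \in \cY$.
\item $X = \wh X^{x,F,K} \circ \tau$ for some $F \in \RKH(\wh C)$ and $K$, with $x = X(0)$ and $\wh X^{x,F,K} \geq 0$.
\end{enumerate}
\item[(b)] For every $T > 0$, every $\cF(T)$-measurable $g \geq 0$ and every $x \geq 0$, we have $x \geq x(g)$ if and only if some $F \in \RKH(\wh C)$ satisfies $\wh X^{x,F} \geq 0$ and $\wh X^{x,F}(\tau(T)) \geq g$.
\end{itemize}
\end{theorem}

By Fatou's lemma, every limit of elements of $\cX$ in the semimartingale topology satisfies (1). Part (b) says that trading during the gaps does not make any of the original claims cheaper to hedge.

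\begin{proof}
\step{1} \emph{Construction.} By separability, there is a sequence $(Y^k)$ that is dense in $\cY$ for convergence in probability at rational times. Adjoin a random integer $\kappa$, independent of $\cF$, with $\bP[\kappa = k] > 0$ for all $k \in \bN$. Let $\cF'(t)$ be trivial for $t < \eps/2$, and equal to $\cF(t - \eps/2) \vee \sigma(\kappa)$ otherwise. Put
\[
P'(t) = P((t - \eps/2)^+), \qquad Y'(t) = Y^\kappa((t - \eps/2)^+).
\]
Conditioning on $\kappa$ shows that $\cF'(\cdot)$ has rank $r$, and that $Y'$ is a supermartingale deflator for $P'$.

Apply the construction in Theorem \ref{thm:ftap} to $(P', Y')$ with delay $\eps/2$, and call its clock $a'$. Set $a = (a' - \eps/2)^+$. By Theorem \ref{thm:lift}(2) with $\theta = 1_{(0,\eps/2]}$, prices are constant on $[0,\tau(0)]$. We thus have a refinement of $P$ with delay at most $\eps$. In it, $\kappa$ is $\cG(\tau(0))$-measurable, and there is a local martingale deflator $\wh Y^0$ with $\wh Y^0 \circ \tau = Y^\kappa$.

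\step{2} \emph{The implication $(2) \Rightarrow (1)$.} By (K2) and optional sampling, $1_{\{\kappa = k\}} Y^k X$ is a supermartingale in $\cG(\tau(\cdot))$. By independence, $Y^k X$ is an $\cF$-supermartingale. Given $Y \in \cY$, choose indices $k_n$ such that $Y^{k_n} \to Y$ almost surely at all rational times. The conditional Fatou lemma gives the supermartingale inequality for $YX$ at rational times. Right-continuity extends it to all times.

\step{3} \emph{Part (b).} Suppose that $\wh X^{x,F} \geq 0$ and $\wh X^{x,F}(\tau(T)) \geq g$. Since $\wh X^{x,F}(\tau(0)) = x$, the argument of Step 2 gives $\bE[Y^k(T) g] \leq x$ for all $k$. With $Y$ and $k_n$ as above, and rational $q > T$,
\[
\liminf_n Y^{k_n}(T) \geq \liminf_n \bE[Y^{k_n}(q) \mid \cF(T)] \geq \bE[Y(q) \mid \cF(T)].
\]
Letting $q \downarrow T$ shows that the left side is at least $Y(T)$. So $\bE[Y(T) g] \leq x$, and Lemma \ref{lem:duality} gives $x(g) \leq x$.

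Conversely, let $\wh Y$ be a local martingale deflator of $\wh P$. By \eqref{eq:polar}, $\bE[\wh Y(\tau(T)) \mid \cF(T)]$ belongs to the set $\cD(T)$ of Lemma \ref{lem:duality}. Hence $\bE[\wh Y(\tau(T)) g] \leq x(g)$, and (K3) supplies a hedge from any $x \geq x(g)$.

\step{4} \emph{If (1) holds, then every local martingale deflator $\wh Y$ of $\wh P$ satisfies}
\begin{equation} \label{eq:sampled}
\bE[\wh Y(\tau(t)) X(t) \mid \cG(\tau(u))] \leq \wh Y(\tau(u)) X(u), \quad u < t.
\end{equation}
Fix $E \in \cG(\tau(u))$, and let $N(v) = \bE[1_E \wh Y(\tau(v)) \mid \cF(v)]$ for $v \in [u,t]$. By (R2), $N X'$ is an $\cF$-supermartingale on $[u,t]$ for every $X' \in \cX$. The mean of $N$ is right-continuous, so $N$ has a c\`adl\`ag version. Apply (1) to the deflator in \eqref{eq:paste}, and let $\eta \downarrow 0$. This gives $\bE[N(t) X(t)] \leq \bE[N(u) X(u)]$. The case $u = 0$, $E = \Omega$ shows that all these expectations are finite, and \eqref{eq:sampled} follows.

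\step{5} \emph{The implication $(1) \Rightarrow (2)$.} Fix $u < t$. By \eqref{eq:sampled}, $X(t) = 0$ on $\{X(u) = 0\}$. Let $g = X(t)/X(u)$, with $0/0 = 0$.

Consider the viable market $\wh P - \wh P(\cdot \wedge \tau(u))$, and let $\wh Y$ be one of its local martingale deflators. The continuous process that equals $\wh Y^0$ up to $\tau(u)$, and is proportional to $\wh Y$ afterwards, is a local martingale deflator of $\wh P$. So \eqref{eq:sampled} gives
\[
\bE[\wh Y(\tau(t)) g] \leq \bE[\wh Y(\tau(u))] \leq 1.
\]
By (K3), there is a nonnegative wealth process $H^{u,t}$ that equals $1$ on $[0,\tau(u)]$ and satisfies $X(u) H^{u,t}(\tau(t)) \geq X(t)$.

With $t_m = m 2^{-n}$, let $\wh X^n$ equal $X(0)$ before $\tau(0)$, and $X(t_{m-1}) H^{t_{m-1}, t_m}$ on $[\tau(t_{m-1}), \tau(t_m))$. This is a nonnegative wealth process with withdrawals at the times $\tau(t_m)$. Thus $\wh Y \wh X^n$ is a supermartingale for every local martingale deflator $\wh Y$ of $\wh P$.

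By Fatou's lemma, $\wh Y \liminf_n \wh X^n$ is a nonnegative optional strong supermartingale. Such a process has right limits, and these form a c\`adl\`ag supermartingale \cite[Appendix I]{DM82}. Let $\wh X$ be the process of right limits of $\liminf_n \wh X^n$. By (K2), $\wh X = \wh X^{x,F,K}$ with $x = X(0)$.

Finally, $\wh X^n(\tau(q)) = X(q)$ for dyadic $q$ and large $n$. As $q$ decreases strictly to $t$, $\tau(q)$ decreases strictly to $\tau(t)$. Hence $\wh X(\tau(t)) = X(t)$.
\end{proof}

\subsection{An example: bond markets with jumps} \label{subsec:bonds}

Let $\cF(\cdot)$ be generated by an $r$-dimensional Brownian motion and an independent Poisson random measure with a Polish mark space. Its rank is $r$. Let $P_T > 0$, for $T \in \bR_+$, be discounted zero-coupon bond prices, kept constant after maturity. Models of this kind are studied in \cite{BDKR97}, where an infinite mark space is a source of infinite-dimensional risk.

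By Theorem \ref{thm:ftap}, this market is viable if and only if it has a continuous refinement of the form
\[
\ud \wh P_T = \wh P_T \inner{\sigma_T}{\lambda \, \ud s + \ud W}, \quad T \in \bR_+,
\]
with $W$ of dimension $\max\{r,1\}$, whatever the mark space. The refined prices are strictly positive, for the same reason as $\wh Y$ in the proof of that theorem.

Condition (R2) carries over the structure of a bond market. Applied to the positions $\pm 1_{(T,\infty)}$, it shows that $\wh P_T$ is constant after $\tau(T)$. If interest rates are nonnegative, so that $P_T \geq P_{T'}$ for $T \leq T'$, then $P_T - P_{T'} \in \cX$, and hence $\wh P_T \geq \wh P_{T'}$ at all times.

\appendix

\section{Supermartingale Deflators} \label{app}

The facts in this appendix are known in substance \cite{KS99, Zit02, Kar13}. We record them in the form used above.

On each interval $[0,m]$, the elements of $\cX$ that start from $1$ form a wealth-process set in the sense of \cite{Kar13}. If the market is viable, \cite[Theorem 1.7]{Kar13} provides a strictly positive process, starting from $1$, whose reciprocal is a supermartingale deflator on $[0,m]$. Using its relative increments on $[m-1,m]$, for each $m$, we obtain an element of $\cY$. Conversely, $\cY \neq \emptyset$ implies viability by Markov's inequality.

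Deflators can be pasted. Fix $Y^0 \in \cY$. Let $N \geq 0$ be c\`adl\`ag on $[u,t]$, with $NX$ a supermartingale on $[u,t]$ for every $X \in \cX$. For $\eta > 0$, let $Y$ equal $Y^0$ on $[0,u]$, let
\begin{equation} \label{eq:paste}
Y = Y^0(u) \, \frac{N + \eta Y^0}{N(u) + \eta Y^0(u)} \quad \text{on } [u,t],
\end{equation}
and let $Y = Y(t) Y^0 / Y^0(t)$ after $t$. Then $Y \in \cY$.

\begin{lemma} \label{lem:duality}
Let the market be viable. Denote by $\cD(T)$ the set of $\cF(T)$-measurable $h \geq 0$ such that $\bE[h X(T)] \leq X(0)$ for all $X \in \cX$. For every $\cF(T)$-measurable $g \geq 0$,
\[
x(g) = \sup_{h \in \cD(T)} \bE[h g] = \sup_{Y \in \cY} \bE[Y(T) g].
\]
\end{lemma}

\begin{proof}
The bipolar theorem of \cite{BS99} states that the closed convex solid hull of a set of nonnegative random variables equals its bipolar. Applied to $\{X(T) \mid X \in \cX,\ X(0) = 1\}$, whose polar is $\cD(T)$, it gives the first equality.

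Clearly $Y(T) \in \cD(T)$ for $Y \in \cY$. Conversely, given $h \in \cD(T)$, set
\[
N'(t) = \esssup \{ \bE[h X(T) \mid \cF(t)] \mid X \in \cX,\ X = 1 \text{ on } [0,t] \}, \quad t \leq T.
\]
Then $N'(0) \leq 1$ and $N'(T) = h$, and the family under the supremum is directed upwards. Let $X \in \cX$ and $u \leq t$. An investor can follow $(X + \eta)/(X(u) + \eta)$ on $[u,t]$, and then switch to any member of the family for time $t$. Letting $\eta \downarrow 0$, we obtain
\[
\bE[N'(t) X(t) \mid \cF(u)] \leq N'(u) X(u).
\]
For $t < T$, let $N(t)$ be the right limit of $N'$ along the rationals, and put $N(T) = h$. Then $N(0) \leq 1$, and \eqref{eq:paste} applies on $[0,T]$. It yields $Y \in \cY$ with $Y(T) \geq h/(1+\eta)$, which proves the second equality.
\end{proof}

\end{document}
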